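\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hn}{\hat\nabla}

\begin{document}

\title{Necessary and sufficient multimessenger consistency conditions for the Friedmann model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive multimessenger consistency conditions which are both necessary and sufficient for the Friedmann model. They involve the gravitational wave (GW) and electromagnetic wave (EMW) luminosity distances, the expansion rate along the line of sight, and the time drift of the redshift and of the GW-EMW distance ratio. We first consider a space-time with no symmetry and an irrotational geodesic matter flow, and prove that if one observer finds isotropic data satisfying the conditions for an arbitrarily short time, the whole observed region is exactly Friedmann. Under a null energy condition this holds for any curvature, for general relativity with a comoving dark energy of any equation of state, and for non-minimally coupled Horndeski theories with luminal GWs. We then show that in general relativity two conditions are enough and isotropy follows from them, and we obtain a necessary and sufficient condition for the cosmological constant.
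\end{abstract}

\maketitle

\section{Introduction}
Gravitational waves (GWs) with an electromagnetic counterpart provide a new way to measure cosmological distances \cite{siren}. At the same time, the indications of evolving dark energy in large scale structure data \cite{DESI} call for tests of the standard model which do not rely on a parametrization. With this motivation, consistency conditions for the Friedmann model and for the cosmological constant were proposed in \cite{Romano}, in terms of the GW and electromagnetic wave (EMW) luminosity distances.

Those conditions are derived assuming a Friedmann metric, as are the curvature test \cite{CBL,Dinda}, the redshift drift test \cite{UCE} and the distance sum rule \cite{RBF}. Recent work has clarified what a violation of the curvature test means in other space-times \cite{KH,HC}. These derivations do not tell us what follows when the tests are passed. For example, there are inhomogeneous models without dark energy which have the distance and expansion rate of $\Lambda$CDM on our light cone \cite{CBK}.

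The known sufficient conditions for a single observer use other data. For dust and a cosmological constant of known value, the geometry is determined by distances, number counts converted into total mass, image distortions and proper motions \cite{Ellis85,MM,Maartens}. Homogeneity also follows from an isotropic blackbody microwave background, if its rescattering by distant matter is observed for an extended time \cite{CCB}.

We show that three scalar multimessenger conditions, applied to isotropic data, are equivalent to the Friedmann model. As in \cite{CCB} the observations extend over a time interval, which here can be arbitrarily short. Unlike \cite{Ellis85,MM,CCB} we take the flow to be irrotational, but we need no mass measurement, lensing map, proper motion or background radiation, and we allow for an unknown dark energy equation of state or a varying Planck mass. We then show that in general relativity the curvature test and the redshift drift relation are sufficient even without isotropy, and apply the result to the cosmological constant. The derivations are non-perturbative.

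\section{Electromagnetic waves observables in a general space-time}
We set $c=1$, use the signature $(-+++)$, and take all fields to be smooth. We make two kinematical assumptions.

\textbf{(A1)} The sources and the observer follow an irrotational geodesic flow, with unit velocity $u_a=-\nabla_a t$.

\textbf{(A2)} The whole sky is observed at times $t_o\in I=(t_1,t_2)$, and each ray is followed back over $t_i<t<t_o$, for some fixed $t_i\le t_1$. The rays have no caustics or crossings, and the expansion rate $H$ defined below is positive.

We call $\OO$ the region covered by the rays, including the observer's worldline. Away from the worldline, $t_o$, $t$ and the direction of observation $n$ are smooth coordinates on $\OO$, the geodesic light-cone coordinates \cite{GLC}. The surfaces of constant $t_o$ and $t$ will be called spheres, although they need not be round.

The vector $k_a=\nabla_a t_o$ is null, geodesic and past directed, and can be written as
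\be
k^a=(1+z)(e^a-u^a)\,, \label{k}
\ee
where $z$ is the redshift and $e^a$ is the outward unit normal to the spheres in the slices of constant $t$. In terms of the expansion tensor $\theta_{ab}=\nabla_a u_b$, the geodesic equation gives
\be
k^a\nabla_a z=(1+z)^2H\,,\qquad H\equiv\theta_{ab}e^ae^b\,. \label{H}
\ee
Along a ray we thus have $dz/dt=-(1+z)H$, and $H$ is the rate measured by cosmic chronometers \cite{Heinesen}. The EMW luminosity distance is related to the area distance by $d_L^{EM}=(1+z)^2d_A$ \cite{Etherington}, and we define
\be
D=\frac{d_L^{EM}}{1+z}=(1+z)\,d_A\,.
\ee

A prime will denote $\partial_z$ along a ray, a dot $u^a\nabla_a$, and $\partial_e=e^a\nabla_a$. The drift $d/dt_o$ is the rate of change seen when following a given source, so that $u^a\nabla_a=(1+z)\,d/dt_o$. From eq.(\ref{k}) and eq.(\ref{H}) we get
\be
\frac{d}{dt_o}+H\,\partial_z=\frac{1}{1+z}\,\partial_e\,. \label{op}
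\ee
This combination of observable derivatives therefore gives the radial gradient at the source at fixed cosmic time. On functions of $(t_o,t)$ it acts as $\partial/\partial t_o$ at fixed $t$.

\section{Gravitational waves luminosity distance in a general space-time}
We write the field equations in terms of an effective squared Planck mass $F>0$,
\be
FG_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F=T_{ab}\,, \label{field}
\ee
where $T_{ab}$ includes dark energy, and make one dynamical assumption.

\textbf{(A3)} If $F$ depends only on $t$ in $\OO$, then
\be
T_{ab}=\mu\,u_au_b+P g_{ab}\,,\qquad F\mu+\tfrac32\dot F^2>0\,, \label{T}
\ee
for some functions $\mu$ and $P$ of space and time.

The inequality is the strict null energy condition in the Einstein frame. The form of $T_{ab}$ holds in two classes of models.

The first is general relativity, where $F$ is constant, with matter and a comoving perfect fluid dark energy of any equation of state. The inequality only constrains the total density plus pressure, so phantom dark energy is allowed.

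The second is dust with the gravitational Lagrangian
\be
\mathcal L=\tfrac12F(\phi)R+G_2(\phi,X)+G_3(\phi,X)\Box\phi\,,\qquad X=-\tfrac12\nabla_a\phi\nabla^a\phi\,,
\ee
where $dF/d\phi\ne0$. The scalar field contributes to $T_{ab}$ terms proportional to $g_{ab}$, $\nabla_a\phi\nabla_b\phi$ and $\nabla_{(a}\phi\nabla_{b)}X$ \cite{DFL}. If $F$ depends only on $t$, so do $\phi$ and $X$, and $T_{ab}$ has the required form. For $f(R)$ theories and Brans-Dicke theories with $\omega\ge-3/2$, the inequality follows from the positivity of the dust density.

In the geometric optics limit, and neglecting scalar radiation, the GW amplitude on an arbitrary background gives \cite{DFL}
\be
\Xi\equiv\frac{d_L^{GW}}{d_L^{EM}}=\sqrt{\frac{F_o}{F}}\,, \label{Xi}
\ee
where $F_o$ and $F$ are evaluated at the observer and at the source. The distance ratio is therefore a map of $F$ over $\OO$.

Note that curvature cancels in eq.(\ref{Xi}). In \cite{Romano} $H(z)$ is obtained from a GW distance defined with the flat space comoving distance, but the distance measured by the amplitude does not contain this information. In fact, where $D'>0$, Friedmann metrics with $H=\sqrt{1+KD^2}/D'$ and $F=F_o/\Xi^2$ have the same two distances for every admissible $K=H_0^2\Omega_k$, which is the known degeneracy between curvature and dark energy \cite{CCoB}. We will hence treat $H$ as a separate observable.

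\section{Multimessenger consistency conditions for the Friedmann model}
We say that $\OO$ is a Friedmann region if $F=F(t)$ and locally $ds^2=-dt^2+a(t)^2d\Sigma_\kappa^2$, where $d\Sigma_\kappa^2$ has constant curvature $\kappa$. In this case
\be
1+z=\frac{a(t_o)}{a(t)}\,,\qquad d_A=a(t)S(\chi)\,,\qquad S(\chi)=\frac{\sin(\sqrt\kappa\,\chi)}{\sqrt\kappa}\,,\qquad \chi=\int_t^{t_o}\frac{d\tau}{a(\tau)}\,. \label{FL}
\ee
Let us define, in any space-time, the observable quantities
\begin{align}
\CC_H&=\frac{1}{1+z}\left(\frac{dz}{dt_o}+H\right), \label{CH}\\
\CC_K&=\frac{H^2D'^2-1}{D^2}\,, \label{CK}\\
\CC_G&=\frac1\Xi\left(\frac{d\Xi}{dt_o}+H\,\Xi'\right). \label{CG}
\end{align}
In a Friedmann region eq.(\ref{op}), eq.(\ref{Xi}) and eq.(\ref{FL}) give
\be
\CC_H=H_0\,,\qquad \CC_K=-\frac{\kappa}{a(t_o)^2}=H_0^2\Omega_k\,,\qquad \CC_G=\frac{\dot F_o}{2F_o}\,, \label{values}
\ee
where $H_0$ is $\dot a/a$ at $t_o$. The first equation is the Sandage-McVittie relation \cite{SM} and the second is the curvature test of \cite{CBL}, which gives the Friedmann condition of \cite{Romano} when $H$ is expressed through the flat space distance. The third tests the homogeneity of the Planck mass. We thus have the necessary conditions
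\be
\CC_H'=\CC_K'=\CC_G'=0\,, \label{cond}
\ee
which contain no cosmological parameter. Our main result is the converse.

\medskip
\noindent\textbf{Result 1.} \emph{Under (A1)--(A3), $\OO$ is a Friedmann region if and only if, for all $t_o\in I$, $H(z)$ and $\Xi(z)$ are isotropic and eq.(\ref{cond}) holds along every line of sight.}
\medskip

When these conditions hold, curvature and gravity modification are measured separately, by $\Omega_k=\CC_K/\CC_H^2$ and $d\ln F/d\ln a=2(1+z)\Xi'/\Xi$.

The converse cannot be obtained from kinematics. Consider $F$ constant and
\be
ds^2=-dt^2+a(t)^2\left[d\chi^2+S(\chi)^2\gamma_{AB}(t,\chi,n)\,dn^Adn^B\right], \label{counter}
\ee
where $\gamma_{AB}$ has the same determinant as the round metric and coincides with it near $\chi=0$. The radial rays and the areas of their beams are those of the Friedmann metric, so all the conditions hold, but the flow has shear wherever $\partial_t\gamma_{AB}\neq0$. If the deformation is small and compactly supported, and the background has $\rho>|p|$, the dominant energy condition holds too. The proof must therefore use the form of $T_{ab}$ to exclude distortions which the observables do not register.

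\section{Sufficiency of the consistency conditions}
We first integrate the conditions and reduce the problem to general relativity. We then average the field equations over the spheres, obtaining two identities which force the shear to vanish.

\subsection{Redshift, Planck mass and area distance}
Since $t=t_o-\int_0^z d\bar z/[(1+\bar z)H]$, the isotropy of $H$ and $\Xi$ makes $z$ and $\Xi$ functions of $(t_o,t)$, defined on a convex domain. By eq.(\ref{op}), the conditions $\CC_H'=\CC_G'=0$ read
\be
\partial_t\partial_{t_o}\ln(1+z)=\partial_t\partial_{t_o}\ln\Xi=0\,.
\ee
Both logarithms vanish at $t=t_o$, so there are positive functions $a$ and $M$ such that
\be
1+z=\frac{a(t_o)}{a(t)}\,,\qquad \Xi=\frac{M(t_o)}{M(t)}\,,
\ee
and $H=\dot a/a$. Eq.(\ref{Xi}) then gives $\ln F=2\ln M(t)+j(t_o)$ for some function $j$, and hence $\partial_e\ln F=(1+z)\,dj/dt_o$. At the observer this says that the derivative of $\ln F$ is $dj/dt_o$ in every spatial direction. Opposite directions give opposite derivatives, so $j$ is constant and $F=F(t)$.

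Defining $\chi$ as in eq.(\ref{FL}) and using eq.(\ref{k}), we obtain
\be
e_a=a\nabla_a\chi\,. \label{e}
\ee
Along a ray $d\chi=dz/[a(t_o)H]$, so $\CC_K'=0$ implies that $f=d_A/a(t)=D/a(t_o)$ satisfies
\be
f_\chi^2=1-\kappa f^2\,,\qquad f(0)=0\,,\qquad \kappa\equiv-a(t_o)^2\CC_K\,.
\ee
It follows that $f_{\chi\chi}=-\kappa f$ on the closure of the set where $f_\chi\ne0$. At a zero of $f_\chi$ in this closure we have $\kappa f^2=1$, so $f_{\chi\chi}\neq0$ and the zero is isolated. The closure is then open, and since it contains the small values of $\chi$ it is the whole ray. We conclude that
\be
r\equiv d_A=a(t)S(\chi)\,, \label{r}
\ee
where for the moment $\kappa$ may depend on $t_o$ and $n$.

\subsection{Einstein frame and curvature parameter}
By eq.(\ref{field}), the Einstein tensor of $\tilde g_{ab}=Fg_{ab}$ is
\be
\tilde G_{ab}=\frac{T_{ab}}{F}+\frac32\nabla_a\ln F\,\nabla_b\ln F-\frac34g_{ab}\nabla_c\ln F\,\nabla^c\ln F\,.
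\ee
Since $F=F(t)$, the flow is irrotational and geodesic also for $\tilde g_{ab}$, with $d\tilde t=\sqrt F\,dt$. Setting $\tilde a=\sqrt F\,a$, the light cones and $\chi$ are unchanged, and eq.(\ref{e}) and eq.(\ref{r}) keep their form. In the rest of this section we work with $\tilde g_{ab}$ and drop the tildes. Assumption (A3) becomes
\be
G_{ab}=(\rho+p)u_au_b+p\,g_{ab}\,,\qquad \rho+p>0\,, \label{fluid}
\ee
since in the original variables $\rho+p=(F\mu+3\dot F^2/2)/F^3$. For a geodesic flow the Bianchi identity implies that $p$ has no spatial gradient, and the slices of $\OO$ are connected, so $p=p(t)$.

The vector $(e^a-u^a)/a$ is the gradient of the null function $\chi+\int dt/a$, so it is an affinely parametrized tangent $d/d\lambda$ to the rays. As in eq.(\ref{H}), this gives $\theta_{ab}e^ae^b=\dot a/a\equiv H$ also in the new frame. Let $y\ge0$ be the squared norm of the optical shear tensor of $e^a-u^a$. The focusing equation \cite{HE} and eq.(\ref{r}) give respectively
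\be
\frac{a^2}{r}\frac{d^2r}{d\lambda^2}=-\frac12(\rho+p+y)\,,\qquad \frac{a^2}{r}\frac{d^2r}{d\lambda^2}=\dot H-\frac{\kappa}{a^2}\,,
\ee
so that
\be
\rho+p+y=2\left(\frac{\kappa}{a^2}-\dot H\right). \label{focus}
\ee

The shear of a light cone vanishes at its vertex, so the limit of eq.(\ref{focus}) at the observer shows that $\kappa$ does not depend on $n$. At the observer $\theta_{ab}e^ae^b=H$ in all directions, so the expansion is isotropic there, and the Raychaudhuri equation gives $\rho+3p=-6(\dot H+H^2)$. Combining this with eq.(\ref{focus}), on the worldline $\rho$ and $p$ are equal to
\be
\bar\rho=3H^2+\frac{3\kappa}{a^2}\,,\qquad \bar p=-2\dot H-3H^2-\frac{\kappa}{a^2}\,. \label{bar}
\ee
Energy conservation along the worldline, $\dot\rho+3H(\rho+p)=0$, reduces to $d\kappa/dt_o=0$. Hence $\kappa$ is a constant, and eq.(\ref{bar}) defines two functions of $t$ in the whole of $\OO$.

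As the equation of state is unknown, before $t_1$ the true pressure could differ from $\bar p$. We define $\Pi(t)=p-\bar p$, which vanishes for $t\in I$, and write the volume expansion as $\theta=3H+x$. Eq.(\ref{focus}) and energy conservation, $\dot\rho+\theta(\rho+p)=0$, then give
\begin{align}
\rho&=\bar\rho-\Pi-y\,, \label{rho}\\
(\rho+p)\,x&=\dot y+3Hy+\dot\Pi\,. \label{cons}
\end{align}

\subsection{Sky averages of the field equations}
Let $h_{ab}=g_{ab}+u_au_b$ be the metric of the slices, $\hn_a$ its covariant derivative, and $q_{ab}=h_{ab}-e_ae_b$ the metric of the spheres. Since $\theta_{ab}e^ae^b=H$, we can write
\be
\theta_{ab}=Hh_{ab}+\frac x2\,q_{ab}+2e_{(a}\zeta_{b)}+s_{ab}\,, \label{theta}
\ee
where $\zeta_a$ and $s_{ab}$ are tangent to the spheres and $s_{ab}$ is traceless.

By eq.(\ref{e}), $e_a$ is a unit gradient on each slice, so $\hn_ae_b$ is symmetric and tangent to the spheres. The area of a beam grows along $e^a-u^a$ at the rate $\hn_ae^a-2H-x$. By eq.(\ref{r}) this rate is $2(\beta-H)$, with $\beta=\partial_e\ln r=S_\chi/(aS)$. We therefore have
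\be
\hn_ae_b=\left(\beta+\frac x2\right)q_{ab}+b_{ab}\,,\qquad y=|b-s|^2\,, \label{b}
\ee
where $b_{ab}$ is traceless. We use the notation $|s|^2=s_{ab}s^{ab}$ and $s\cdot b=s_{ab}b^{ab}$.

We need the Raychaudhuri equation and the two constraint equations,
\be
\dot\theta+\theta_{ab}\theta^{ab}+\tfrac12(\rho+3p)=0\,,\qquad \hn^b\theta_{ab}=\hn_a\theta\,,\qquad {}^{(3)}\!R+\theta^2-\theta_{ab}\theta^{ab}=2\rho\,. \label{einstein}
\ee
From eq.(\ref{theta}) we have
\be
\theta_{ab}\theta^{ab}=3H^2+2Hx+\tfrac12x^2+2|\zeta|^2+|s|^2\,.
\ee
The spheres in a slice are equidistant, so its scalar curvature is
\begin{align}
{}^{(3)}\!R&={}^{(2)}\!R-2\partial_e(\hn_ae^a)-(\hn_ae^a)^2-\hn_ae_b\hn^ae^b\nonumber\\
&={}^{(2)}\!R-\frac2{r^2}+\frac{6\kappa}{a^2}-2\partial_ex-6\beta x-\frac32x^2-|b|^2\,,
\end{align}
where we used $\partial_e\beta=-\beta^2-\kappa/a^2$ and $\beta^2=1/r^2-\kappa/a^2$. Substituting these expressions and eq.(\ref{rho}) in eq.(\ref{einstein}), with the second equation contracted with $e^a$, we get
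\begin{align}
\dot x+2Hx+\tfrac12x^2+2|\zeta|^2+|s|^2-\tfrac12y+\Pi&=0\,, \label{ray}\\
{\rm div}\,\zeta-\partial_ex-\beta x-\tfrac12x^2-s\cdot b&=0\,, \label{mom}\\
{}^{(2)}\!R-\frac2{r^2}-2\partial_ex+(4H-6\beta)x-x^2-|b|^2-|s|^2-2|\zeta|^2+2y+2\Pi&=0\,, \label{ham}
\end{align}
where div is the divergence on the sphere.

We now take the area average $\av{\,\cdot\,}$ over a sphere, as is done in the study of the Hawking energy \cite{Hawking}. The quantities $r$, $H$, $\beta$ and $\Pi$ are constant on the sphere, and its area is $4\pi r^2$. The Gauss-Bonnet and divergence theorems give
\be
\av{{}^{(2)}\!R}=\frac{2}{r^2}\,,\qquad \av{{\rm div}\,\zeta}=0\,.
\ee
By eq.(\ref{e}) the flows of $u^a$ and $e^a$ map spheres into spheres. They change the area element at the rates $2H+x$ and $2\beta+x$, and the total area at the rates $2H$ and $2\beta$. For any scalar $\psi$ we then have
\be
u^a\nabla_a\av{\psi}=\av{\dot\psi+x\psi}\,,\qquad \partial_e\av{\psi}=\av{\partial_e\psi+x\psi}\,.
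\ee
Choosing first $\psi=1$ and then $\psi=x$ we obtain
\be
\av{x}=0\,,\qquad \av{\dot x}=\av{\partial_ex}=-\av{x^2}\,.
\ee

The average of eq.(\ref{mom}) is now $2\av{s\cdot b}=\av{x^2}$, which by eq.(\ref{b}) implies $\av{|b|^2+|s|^2}=\av{y+x^2}$. Using this in the average of eq.(\ref{ham}) we get
\be
\av{y-2|\zeta|^2}+2\Pi=0\,. \label{id1}
\ee
The average of eq.(\ref{ray}) is $\av{2|\zeta|^2+|s|^2-x^2/2-y/2}+\Pi=0$, and adding eq.(\ref{id1}) we arrive at
\be
\av{y+2|s|^2}+6\Pi=\av{x^2}\,. \label{id2}
\ee
These two identities are exact, and hold on every sphere.

\subsection{Vanishing of the shear}\label{sec:shear}
Suppose that $\Pi=0$ for $t>t_*$, where $t_i\le t_*\le t_1$, and restrict to this part of $\OO$. By eq.(\ref{rho}) the function
\be
Y=a^3y=a^3(\bar\rho-\rho)
\ee
is non-negative and smooth, including on the observer's worldline, where it vanishes. Eq.(\ref{cons}) becomes
\be
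x=\frac{\dot Y}{a^3(\rho+p)}\,. \label{xY}
\ee
We will bound the right hand side of eq.(\ref{id2}) with a local form of Glaeser's inequality for non-negative functions \cite{Glaeser}.

Let $\Gamma$ be a sphere, or an event on the worldline, where $\dot Y=\ddot Y=0$. Since $\Gamma$ is compact, there are a constant $m>0$ and a neighborhood $N$ of $\Gamma$ in which
\be
a^3(\rho+p)^2\ge m\,,\qquad |\ddot Y|\le \frac m4\,.
\ee
We can also choose $\epsilon>0$ and a smaller neighborhood $N_1$, such that the flow lines through $N_1$ stay in $N$ for a time $\epsilon$ in both directions, and $|\dot Y|\le m\epsilon/4$ in $N_1$. Starting from any point of $N_1$, we move along the flow by $\Delta t=-4\dot Y/m$. Taylor's theorem and the positivity of $Y$ give
\be
0\le Y+\dot Y\Delta t+\frac m8\Delta t^2=Y-\frac{2\dot Y^2}{m}\,,
\ee
and by eq.(\ref{xY})
\be
x^2\le\frac{mY}{2a^6(\rho+p)^2}\le\frac y2\,.
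\ee
On every sphere contained in $N_1$, eq.(\ref{id2}) then gives $\av{y}\le\av{y}/2$. Hence $y$ vanishes on all the spheres sufficiently close to $\Gamma$.

Consider the set of pairs $(t_o,t)$ having a neighborhood in which $y$ vanishes on all the spheres. This set is open by definition. It is not empty, because we can take $\Gamma$ on the worldline. It is also closed, because on a limit sphere $\dot Y=\ddot Y=0$ by continuity, and we can take that sphere as $\Gamma$. The domain of $(t_o,t)$ is connected, so $y=0$ on all of it.

Eq.(\ref{xY}), eq.(\ref{id2}) and eq.(\ref{id1}) now give in turn $x=0$, $s_{ab}=0$ and $\zeta_a=0$. The shear of the flow, $\sigma_{ab}=\theta_{ab}-\theta h_{ab}/3$, therefore vanishes for $t>t_*$.

\subsection{Independence of the dark energy equation of state}\label{sec:eos}
It remains to prove that $\Pi=0$ at all times. Let $t_*\ge t_i$ be the smallest time such that $\Pi=0$ for $t>t_*$. We know that $t_*\le t_1$, and we suppose that $t_*>t_i$.

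For an irrotational geodesic perfect fluid, the shear and the electric and magnetic parts of the Weyl tensor satisfy \cite{EvE}
\begin{align}
\dot\sigma_{ab}&=-\tfrac23\theta\sigma_{ab}-\sigma_{c\langle a}\sigma_{b\rangle}{}^c-E_{ab}\,, \label{sdot}\\
\dot E_{ab}-{\rm curl}\,B_{ab}&=-\theta E_{ab}+3\sigma_{c\langle a}E_{b\rangle}{}^c-\tfrac12(\rho+p)\sigma_{ab}\,,\\
\dot B_{ab}+{\rm curl}\,E_{ab}&=-\theta B_{ab}+3\sigma_{c\langle a}B_{b\rangle}{}^c\,, \label{Bdot}
\end{align}
together with $B_{ab}={\rm curl}\,\sigma_{ab}$. Here ${\rm curl}\,E_{ab}=\varepsilon_{cd(a}\hn^cE_{b)}{}^d$, and angular brackets on indices denote the symmetric traceless part. Since $\sigma_{ab}=0$ for $t>t_*$, all three tensors vanish for $t\ge t_*$.

Let us define
\be
W=\tfrac12\left(|\sigma|^2+|E|^2+|B|^2\right),\qquad Q_a=\varepsilon_{abc}E^{bd}B^c{}_d\,,\qquad J^a=Wu^a+Q^a\,.
\ee
We have $|Q|\le|E||B|\le W$, so $J^a$ is causal and future directed. We also have $E\cdot{\rm curl}\,B-B\cdot{\rm curl}\,E=-\hn_aQ^a$, so eqs.(\ref{sdot})--(\ref{Bdot}) imply $|\nabla_aJ^a|\le CW$ on compact sets, for some constant $C$.

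We integrate this inequality over the past domain of dependence of a small ball in the slice $t=t_*$, truncated at an earlier time $t$. The flux through the null boundary has a definite sign, because $J^a$ is causal. The integral $\mathcal E(t)$ of $W$ over the section at time $t$ then satisfies
\be
\mathcal E(t)\le C\int_t^{t_*}\mathcal E(\tau)\,d\tau\,,
\ee
and vanishes by Gronwall's inequality. Hence $\sigma_{ab}=0$ in a neighborhood of every point of $\OO$ with $t=t_*$. Note that this step uses only (A1), eq.(\ref{fluid}) and the vanishing of the shear for $t>t_*$.

Now fix $t_o\in I$. The spheres are compact, so there is $\delta>0$ such that $\sigma_{ab}=0$ on the spheres $(t_o,t)$ with $t>t_*-\delta$. On them $x$, $\zeta_a$ and $s_{ab}$ vanish, and eq.(\ref{id1}) and eq.(\ref{id2}) become
\be
\av{y}+2\Pi=0\,,\qquad \av{y}+6\Pi=0\,.
\ee
This gives $\Pi=0$ for $t>t_*-\delta$, contradicting the definition of $t_*$.

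We conclude that $t_*=t_i$, and by Sec.~\ref{sec:shear} that $\theta_{ab}=Hh_{ab}$ and $\rho=\bar\rho$ in the whole of $\OO$. In local comoving coordinates the metric is then $-dt^2+a(t)^2d\Sigma^2$, with $d\Sigma^2$ independent of time. The traceless spatial part of eq.(\ref{fluid}) says that the Ricci tensor of $d\Sigma^2$ is isotropic, and $\rho=\bar\rho$ fixes its trace to $6\kappa$. In three dimensions this means that $d\Sigma^2$ has constant curvature $\kappa$. Dividing by $F(t)$ we obtain a Friedmann metric also in the original frame, which completes the proof of Result 1.

\section{Consistency conditions in general relativity}
We now specialize to general relativity, in units such that $F=1$. Then $\Xi=1$, and the GW amplitude gives directly $D=d_L^{GW}/(1+z)$. The redshift drift can in principle be obtained from the GW phase \cite{Seto}, while $z$ and $H$ come from EMW observations.

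\subsection{Friedmann consistency conditions without isotropy}
In this case isotropy does not have to be tested separately.

\medskip
\noindent\textbf{Result 2.} \emph{In general relativity, under (A1)--(A3), $\OO$ is a Friedmann region if and only if there is a function $H_0(t_o)$ such that, for all $t_o\in I$ and along every line of sight,}
\be
\frac{dz}{dt_o}=(1+z)H_0-H\,,\qquad \CC_K'=0\,. \label{GR}
\ee

Necessity follows from eq.(\ref{values}). For sufficiency we define
\be
A=\frac{1}{1+z}\exp\int^{t_o}H_0(\tau)\,d\tau\,,
\ee
so that by eq.(\ref{op}) the first condition is $\partial_eA=0$. If $A$ depends only on $t$, then $z$ and $H=\dot A/A$ are functions of $(t_o,t)$, so $H(z)$ is isotropic and Result 1 applies.

The spheres are compact and $\partial_et_o>0$, so each integral curve of $e^a$ crosses all the spheres of its slice. It follows that $A$ is constant on a slice if it is constant on one of its spheres. For $t\in I$ these curves start at the observer, so $A$ is constant on the slices with $t>t_1$.

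Let $t_*\ge t_i$ be the smallest time after which $A$ depends only on $t$, and suppose that $t_*>t_i$. By Result 1 the part of $\OO$ with $t>t_*$ is Friedmann. The energy estimate of Sec.~\ref{sec:eos} then gives, for a fixed $t_o$, $\sigma_{ab}=0$ around the spheres with $t>t_*-\delta$. There the momentum constraint reduces to $\hn_a\theta=0$, so $H=\theta/3$ is constant on each of these spheres. The same is then true of $\ln(1+z)=\int_t^{t_o}H\,d\tau$, and hence of $A$. Thus $A$ depends only on $t$ for $t>t_*-\delta$. This contradiction proves Result 2.

\subsection{Multimessenger condition for the cosmological constant}
Following the idea of the null tests of \cite{Om,SC,Romano}, we solve the $\Lambda$CDM relation
\be
H^2=H_0^2\left[\Omega_m(1+z)^3+\Omega_k(1+z)^2+1-\Omega_m-\Omega_k\right] \label{LCDM}
\ee
for $\Omega_m$, and eliminate the curvature with $H_0^2\Omega_k=\CC_K$. This gives the observable
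\be
\CC_m=\frac{D^2\left(H^2-H_0^2\right)-z(z+2)\left(H^2D'^2-1\right)}{H_0^2D^2\,z\,(z^2+3z+3)}\,,
\ee
which is equal to $\Omega_m$ in a $\Lambda$CDM model of any curvature.

Conversely, suppose that eq.(\ref{GR}) holds and that $\CC_m'=0$. By Result 2 the region is Friedmann, and the constancy of $\CC_m$ is eq.(\ref{LCDM}) with $\Omega_m=\CC_m$. Eq.(\ref{bar}) then gives, for $t_i<t<t_o$,
\be
\rho=3H_0^2\,\CC_m(1+z)^3+\Lambda\,,\qquad p=-\Lambda\,,\qquad \Lambda=3\left[H_0^2(1-\CC_m)-\CC_K\right]. \label{Lambda}
\ee
The time ranges for different $t_o$ overlap, so $\Lambda$ is the same for all of them. We have obtained the following statement.

\medskip
\noindent\textbf{Result 3.} \emph{In general relativity, under (A1)--(A3), $\OO$ is a Friedmann region with the total energy-momentum tensor of dust and a cosmological constant if and only if eq.(\ref{GR}) and $\CC_m'=0$ hold for all $t_o\in I$ and along every line of sight. The value of $\Lambda$ is then given by eq.(\ref{Lambda}).}
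\medskip

In particular, a model satisfying (A1)--(A3) which is inhomogeneous or anisotropic in $\OO$ cannot reproduce the distance, expansion rate and redshift drift of $\Lambda$CDM during any interval of time.

\section{Conclusions}
We have obtained multimessenger consistency conditions which are equivalent to the Friedmann model, within a class of space-times where no symmetry is assumed. They require no flatness assumption and no parametrization of dark energy. The GW-EMW distance ratio and its drift establish the homogeneity of the Planck mass, and the field equations then turn the curvature and redshift drift tests into a proof of the homogeneity and isotropy of the observed region. In general relativity these two tests are enough, and one more condition characterizes the cosmological constant and gives its value.

The results concern exact, full sky data. The drifts are very small, and we have made no forecast for their measurement, nor proved that approximately satisfied conditions imply an approximately Friedmann geometry. Rotating flows are not covered, and neither is a minimally coupled dark energy moving with respect to matter, which leaves no trace in the distance ratio. It would be interesting to extend eq.(\ref{id1}) and eq.(\ref{id2}) to these cases, and to use them to bound the cosmic shear of the flow with data of finite precision.

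\end{document}
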